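\documentclass[twocolumn,aps,prl,amsmath,amssymb]{revtex4}
\begin{document}

\title{Stable Bose-Einstein Condensates of Abundant Strontium at Any Atom Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Condensates of the most abundant strontium isotope, $^{88}$Sr, collapse at about $10^4$ atoms because the scattering length is negative. We show theoretically that a static, far-detuned optical lattice removes this limit. Zero-point motion in the lattice probes the van der Waals interaction at momenta where it is effectively repulsive. Within a Gross-Pitaevskii theory that includes this momentum dependence, we prove that a condensate of arbitrary size is protected by an energy barrier independent of the atom number and of any additional trap. For a 390-nm lattice 12 recoil energies deep, the proof reaches mean densities of $4\times10^{14}$\,cm$^{-3}$.
\end{abstract}

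\maketitle

Quantum gases of strontium combine narrow optical transitions with a ground state that is insensitive to magnetic fields, which makes them valuable for precision measurement and quantum simulation. Bose-Einstein condensation (BEC) of this element was reached in 2009, with $1.5\times10^5$ atoms in Innsbruck \cite{Stellmer09} and $3\times10^5$ atoms at Rice \cite{Escobar09}. Later work produced condensates by laser cooling \cite{Stellmer13b} and sustained them continuously \cite{Chen22}. The largest strontium BEC known to us contains $1.1\times10^7$ atoms \cite{Stellmer13}.

All these experiments used $^{84}$Sr, which makes up only 0.56\% of natural strontium. Three-body loss has held $^{86}$Sr condensates to $2.5\times10^4$ atoms \cite{Stellmer13}. The main isotope $^{88}$Sr (82.6\%) has the scattering length $a=-2.00(27)\,a_0$ \cite{Stein10}, where $a_0$ is the Bohr radius. Its condensates collapse above $N_{\rm cr}=0.575\,a_{\rm ho}/|a|$ atoms, with $a_{\rm ho}$ the oscillator length of the trap \cite{Ruprecht95}. In practice $N_{\rm cr}\approx10^4$ \cite{Mickelson10}. The ground state has no magnetic Feshbach resonances. An optical resonance has been used to reverse the sign of $a$ in a $^{88}$Sr BEC, on a millisecond time scale and at the price of inelastic loss \cite{Yan13}.

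Other remedies have been studied in theory. Lattices can stabilize attractive condensates in one dimension \cite{Bronski01} or in states of negative effective mass \cite{Pu03}. Effective-range corrections shift $N_{\rm cr}$ \cite{Zinner09}, and a variational study found that, together with a lattice, they can suppress modulational instability \cite{Wamba14}. Closest to our work, Paul, Johnson, and Tiesinga \cite{Paul16} showed that the zero-point energy in a lattice site can cancel the on-site pair interaction, and they identified $^{88}$Sr as a candidate. Their aim was a Hubbard model dominated by three-body terms. We use their mechanism.

In this Letter, we go beyond the cancellation point and show that a lattice makes $^{88}$Sr condensates stable at any atom number. We obtain a sharp criterion, valid at any lattice depth, and an explicit barrier against collapse that holds for all deformations of the condensate and in any trap. This is a zero-temperature mean-field result. We report no experiment, and the experimental record remains that of Ref.~\cite{Stellmer13}.

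The argument has three stages. The first builds an energy functional from the known threshold law of van der Waals scattering. The second proves stability by reducing the whole cloud to a single lattice cell. The third evaluates the resulting bounds for $^{88}$Sr.

The first stage starts from the tail $-C_6/r^6$ of the potential between two atoms of mass $m$. Define $\beta=(mC_6/\hbar^2)^{1/4}$ and $\bar a=2\pi\beta/\Gamma(1/4)^2$. At relative wave number $k$, the $s$-wave phase shift obeys \cite{Gao98}
\begin{align}
-\frac{\tan\delta_0}{k}&=a+vk^2-\frac{\pi}{15}\beta^4k^3+O(k^4\ln k),\label{threshold}\\
v&=\tfrac13\beta^2\bar a\left[1+(1-a/\bar a)^2\right].\nonumber
\end{align}
At the same order, the higher even partial waves are given by the Born approximation to the tail. For $^{88}$Sr we take $a=-2.00\,a_0$ and $\beta=150\,a_0$ \cite{Stein10}, so that $v=1.106\times10^6\,a_0^3$. The amplitude therefore changes sign at collision energies of a few $\mu$K \cite{Escobar08}.

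We represent this interaction by a pseudopotential with Fourier transform $(4\pi\hbar^2/m)A(q)$, where
\begin{align}
A(q)&=a+\frac{\beta^4}{24}\int_0^\Lambda\!d\kappa\,\frac{\kappa^2q^2}{q^2+\kappa^2}\label{kernel}\\
&=a+\frac{vq^2}{2}\Big[1-\frac q\Lambda\arctan\frac\Lambda q\Big],\qquad \Lambda=\frac{12v}{\beta^4}.\nonumber
\end{align}
For small $q$ this is $a+vq^2/2-\pi\beta^4q^3/48+O(q^4)$. With $q=2k\sin(\theta/2)$, the angular averages of $q^2$ and $q^3$ are $2k^2$ and $16k^3/5$, so Eq.~(\ref{threshold}) is reproduced. The function $A$ is bounded, increasing, and concave in $q^2$. In real space it is a contact term minus a sum of Yukawa functions,
\begin{equation}
A(\infty)\,\delta({\bf r})-w(r),\quad w=\frac{\beta^4}{96\pi r}\int_0^\Lambda\! d\kappa\,\kappa^4e^{-\kappa r}>0.\label{real}
\end{equation}
At large distance $(4\pi\hbar^2/m)w\to C_6/r^6$. The higher partial waves are thus also correct through order $k^3$.

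Consider a bounded lattice potential $V$ with cubic cells of side $d$, even in each coordinate about the cell center. The atoms occupy a periodic box with an arbitrary even number of cells per edge. They also feel a bounded trap potential $\Phi({\bf r})\ge0$ of any shape. Let $E_0$ be the bottom of the lowest band, and let $\hat A$ be the convolution with the kernel (\ref{real}). With $n=|\psi|^2$, the Gross-Pitaevskii functional at chemical potential $\mu$ is
\begin{align}
F_\Phi[\psi]=\int\! d^3r\Big[&\frac{\hbar^2}{2m}|\nabla\psi|^2+(V-E_0+\Phi-\mu)n\nonumber\\
&+\frac{2\pi\hbar^2}{m}\,n\hat An\Big].\label{F}
\end{align}
Truncating $A$ at order $q^2$ gives the usual effective-range extension of the Gross-Pitaevskii theory \cite{Collin07}. Equation (\ref{F}) is our model, and the second stage makes no further approximation.

The second stage needs a few single-particle quantities. Brackets denote averages over one cell. Let $\phi>0$ be the Bloch ground state and $p=\phi^2$, normalized to $\langle p\rangle=1$, with Fourier coefficients $p_{\bf G}$. Put $y=\hat Ap$. The quantity that decides stability is
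\begin{equation}
a_*=\langle py\rangle=\sum_{\bf G}A(G)\,|p_{\bf G}|^2.\label{astar}
\end{equation}
We also define $g=4\pi\hbar^2/md^3$, $U=ga_*$, and
\begin{gather}
\sigma^2=\langle py^2\rangle-a_*^2,\qquad M=\max|y|,\nonumber\\
b=\sum_{{\bf j}\in\mathbb Z^3\setminus\{0\}}\max\{0,-A(\pi|{\bf j}|/d)\}.
\end{gather}
By symmetry, $\phi$ is also the ground state of one cell with Neumann boundary conditions. Let $\Delta$ be the gap above it, and let $\Delta_e\ge\Delta$ be the gap among states even in all three coordinates.

Suppose that $a_*>0$. Choose two fillings $0<\nu_0<\nu_b$ such that
\begin{align}
t&\equiv g\nu_b(a_*+M+2b)<\Delta,\label{t}\\
B&\equiv\frac U2\Big[(\nu_b-\nu_0)^2-\frac{\nu_b^3}{\nu_1}\Big]>0,\quad
\nu_1\equiv\frac{a_*(\Delta_e-t)}{2g\sigma^2}.\label{B}
\end{align}
This is always possible, by taking first $\nu_b$ and then $\nu_0$ small enough. Set $\mu=U\nu_0$. We prove that \emph{for every box size and every trap, $F_\Phi$ has a local minimum $\psi_\Phi$ with the following properties}:

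(i) \emph{All its Bogoliubov frequencies are real.}

(ii) \emph{Any continuous path from $\psi_\Phi$ to a state with $\nu_b$ atoms in some cell must raise $F_\Phi$ by at least $B$.}

(iii) \emph{For $\Phi=0$ it holds at least $\nu_0$ atoms per cell. If $\Phi\le\mu\nu_0/4\nu_b$ on a cube of $K^3$ cells, it holds $N\ge\nu_0K^3/4-O(K^2)$ atoms.}

We begin with one isolated cell holding $\nu$ atoms. Its lowest energy is
\begin{equation}
e(\nu)=\min_{\langle u^2\rangle=1}\Big\{\nu T[u]+\frac{g\nu^2}{2}I[u^2]\Big\},\label{cell}
\end{equation}
where $T[u]=\langle\hbar^2|\nabla u|^2/2m+(V-E_0)u^2\rangle\ge0$ and
\begin{equation*}
I[f]=\sum_{{\bf j}\in\mathbb N_0^3}A(\pi|{\bf j}|/d)\,\langle fc_{\bf j}\rangle^2 .
\end{equation*}
The $c_{\bf j}$ are the Neumann cosine modes, with $\langle c_{\bf j}^2\rangle=1$. We may take $u\ge0$, since replacing a wave function by its modulus never raises the energy. The trial state $u=\phi$ gives $e(\nu)\le U\nu^2/2$.

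For a lower bound, write $u=\sqrt{1-\epsilon^2}\,\phi+\xi$, with $\langle\phi\xi\rangle=0$ and $\langle\xi^2\rangle=\epsilon^2$. Split $\xi$ into its fully even part and the remainder, with norms $\epsilon_e$ and $\epsilon_o$. Then
\begin{equation}
T[u]\ge\Delta_e\epsilon_e^2+\Delta\,\epsilon_o^2.\label{Tb}
\end{equation}
With $\eta=u^2-p$ we have $I[u^2]=a_*+2\langle y\eta\rangle+I[\eta]$. The cross term satisfies
\begin{align}
\langle y\eta\rangle&=2\sqrt{1-\epsilon^2}\,\langle\phi(y-a_*)\xi\rangle+\langle(y-a_*)\xi^2\rangle\nonumber\\
&\ge-2\sigma\epsilon_e-(M+a_*)\epsilon^2,\label{cross}
\end{align}
because $\phi(y-a_*)$ is fully even and has norm $\sigma$.

To bound $I[\eta]$, note that $\langle\eta\rangle=0$, so the mode ${\bf j}=0$ drops out. The Cauchy-Schwarz inequality gives $\langle|\eta|\rangle=\langle|u-\phi||u+\phi|\rangle\le2\epsilon$. If ${\bf j}$ has $r$ nonzero entries, then $\max c_{\bf j}^2=2^r$, which is also the number of its sign images in $\mathbb Z^3$. Discarding the modes with $A>0$, we find
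\begin{equation}
I[\eta]\ge-4b\epsilon^2.\label{Ib}
\end{equation}
For $\nu\le\nu_b$, Eqs.~(\ref{Tb})--(\ref{Ib}) show that the braces in Eq.~(\ref{cell}) are at least
\begin{equation*}
\frac{U\nu^2}{2}+\nu\big[(\Delta_e-t)\epsilon_e^2+(\Delta-t)\epsilon_o^2-2g\nu\sigma\epsilon_e\big].
\end{equation*}
Minimizing over $\epsilon_e$ and $\epsilon_o$ yields
\begin{equation}
\frac{U\nu^2}{2}\Big(1-\frac{\nu}{\nu_1}\Big)\le e(\nu)\le\frac{U\nu^2}{2},\qquad 0\le\nu\le\nu_b.\label{ebounds}
\end{equation}
Since $B>0$ implies $\nu_b<\nu_1$, we have $e\ge0$ in this range.

Let $\Omega(\nu)=e(\nu)-\mu\nu$, and let its minimum $\Omega_{\min}$ on $[0,\nu_b]$ be attained at $\bar\nu$ \cite{existence}. Equation (\ref{ebounds}) gives
\begin{equation}
\Omega_{\min}\le\Omega(\nu_0)\le-\frac{\mu\nu_0}{2},\qquad
\Omega(\nu_b)-\Omega_{\min}\ge B.\label{Omega}
\end{equation}
Hence $0<\bar\nu<\nu_b$. The minimizer is therefore stationary under a change of its amplitude, which gives $\mu=T+g\bar\nu I$. The upper bound in Eq.~(\ref{ebounds}) reads $2T+g\bar\nu I\le U\bar\nu$. Since $T\ge0$, it follows that $\bar\nu\ge\nu_0$.

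We now assemble the cells \cite{methods}. Each term under the integral in Eq.~(\ref{kernel}) has a local variational form,
\begin{equation*}
\int n\,\frac{-\nabla^2}{\kappa^2-\nabla^2}\,n=\min_\chi\int\Big[(n-\chi)^2+\frac{|\nabla\chi|^2}{\kappa^2}\Big],
\end{equation*}
as one checks for each Fourier mode. Allowing $\chi$ to jump across the cell faces can only lower this minimum. It also replaces $\nabla^2$ by the Neumann Laplacian of each cell, which produces the form $I$. Any state with $\nu_c$ atoms in cell $c$ thus obeys
\begin{equation}
F_0[\psi]\ge\sum_c\Omega(\nu_c).\label{cut}
\end{equation}
Let $\psi_0\ge0$ be the single-cell minimizer at filling $\bar\nu$, continued through the box by reflections in the cell faces. The Fourier series of $\psi_0^2$ is its cosine series on one cell. Equality therefore holds in Eq.~(\ref{cut}), and $F_0[\psi_0]=\sum_c\Omega_{\min}$.

To include the trap, let $\psi_\Phi$ minimize $F_\Phi$ among all states with $0\le\psi\le\psi_0$ \cite{existence}. For an arbitrary $\psi$, put $\psi_-=\min(|\psi|,\psi_0)$ and $\psi_+=\max(|\psi|,\psi_0)$. Then
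\begin{equation}
F_0[\psi]+F_0[\psi_0]\ge F_0[\psi_-]+F_0[\psi_+].\label{minmax}
\end{equation}
Indeed, once $\psi$ is replaced by $|\psi|$, the gradient and local terms on both sides agree point by point. The nonlocal term is proportional to $-\iint w\,nn'$ with $w>0$, where a prime marks the second point. For the corresponding densities, the rearrangement inequality gives
\begin{equation*}
n_-n_-'+n_+n_+'\ge nn'+n_0n_0',
\end{equation*}
which proves Eq.~(\ref{minmax}).

Let $\nu_c^+$ be the atom number of $\psi_+$ in cell $c$. Combining Eqs.~(\ref{cut}) and (\ref{minmax}) with $\int\Phi n\ge\int\Phi n_-$ and $F_\Phi[\psi_-]\ge F_\Phi[\psi_\Phi]$, we obtain
\begin{equation}
F_\Phi[\psi]-F_\Phi[\psi_\Phi]\ge\sum_c\big[\Omega(\nu_c^+)-\Omega_{\min}\big].\label{main}
\end{equation}
As long as all $\nu_c^+\le\nu_b$, every term on the right is nonnegative.

The numbers $\nu_c^+$ depend continuously on $\psi$ in the $L^2$ norm, and they equal $\bar\nu<\nu_b$ at $\psi=\psi_\Phi$. So $\psi_\Phi$ is a local minimum with no constraint, and it solves the Gross-Pitaevskii equation. The second variations $L_+$ and $L_-$ of $F_\Phi$, along the real and imaginary parts of $\psi$, are nonnegative. The squared Bogoliubov energies are the eigenvalues of $L_-L_+$, so they are nonnegative too. This proves (i).

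Because $\nu_c\le\nu_c^+$, any path that brings $\nu_b$ atoms into a cell has a first point at which $\max_c\nu_c^+=\nu_b$. There Eqs.~(\ref{Omega}) and (\ref{main}) give an excess of at least $B$, which proves (ii). The time evolution conserves $F_\Phi$. A state that starts near $\psi_\Phi$ with an excess below $B$ therefore never collapses.

For (iii), we may take $\psi_\Phi=\psi_0$ when $\Phi=0$, and we have shown that $\bar\nu\ge\nu_0$. In a trap, use as a trial state $\psi_0$ restricted to the cube and tapered to zero across its outermost layer of cells. Since $w$ is integrable and decays as $r^{-6}$, the boundary costs $O(K^2)$. Hence
\begin{align*}
F_\Phi[\psi_\Phi]&\le K^3\Big(\Omega_{\min}+\bar\nu\,\frac{\mu\nu_0}{4\nu_b}\Big)+O(K^2)\\
&\le-\tfrac14\mu\nu_0K^3+O(K^2).
\end{align*}
On the other hand, Eq.~(\ref{cut}) and $e\ge0$ give $F_\Phi[\psi_\Phi]\ge-\mu N$. This completes the proof.

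The condition $a_*>0$ is sharp. Suppose that $a_*<0$ and $\Phi=0$. Take a real, lattice-periodic stationary state $\sqrt{\nu/d^3}\,u$ on the branch where $u\to\phi$ as $\nu\to0$, and multiply it by $1+\delta\cos({\bf k}\cdot{\bf r})$. To order $\delta^2$, the change of $F_0$ per cell is
\begin{equation*}
\delta^2\Big[\frac{\nu\hbar^2k^2}{4m}+g\nu^2\sum_{\bf G}A(|{\bf G}+{\bf k}|)\,|(u^2)_{\bf G}|^2\Big].
\end{equation*}
The sum tends to $a_*$ as $k$ and $\nu$ go to zero. At any sufficiently small fixed $\nu$, this state is therefore unstable in a large enough box.

The criterion also explains why ordinary traps fail. We have $A\le a+vq^2/2$, and the Schr\"odinger equation for $\phi$ gives $\langle|\nabla p|^2\rangle=(8m/3\hbar^2)\langle(E_0-V)p^2\rangle$. Thus $a_*>0$ requires a zero-point energy
\begin{equation}
E_0-\min V>\frac{3\hbar^2|a|}{4mv}\approx k_B\times2.7\,\mu{\rm K}.
\end{equation}
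A dipole trap with kHz frequencies provides only tens of nK.

In the third stage we take $V=12E_r\sum_i\sin^2(k_Lx_i)$, with $k_L=2\pi/(390\,{\rm nm})$ and $E_r=\hbar^2k_L^2/2m=h\times14.9$\,kHz. This light is blue-detuned, so the atoms sit at its nodes, and it is close to a magic wavelength of the clock transition \cite{Takamoto09}. The lattice has $d=195$\,nm and $ga_0=6.91\times10^{-4}E_r$. The single-particle problem separates into Mathieu equations \cite{mathieu}, which give
\begin{gather*}
\Delta=5.35\,E_r,\qquad\Delta_e=8.88\,E_r,\\
\max p=28.43,\qquad\langle p^2\rangle=9.50 .
\end{gather*}

\begin{table}
\caption{\label{shells}Reciprocal-lattice shells $G=2k_Lj$, with weights $W=\sum|p_{\bf G}|^2$. Here $A/a_0=-2+1.6077j^2[1-x\arctan(1/x)]$ with $x=0.06504\,j$. All higher shells together contribute $0.04\,a_0$ to $\sum WA$ and $0.7\,a_0^2$ to $\sum WA^2$.}
\begin{ruledtabular}
\begin{tabular}{rrr|rrr}
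$j^2$&$W$&$A/a_0$&$j^2$&$W$&$A/a_0$\\ \hline
0&1.0000&$-2.000$&8&0.0560&7.58\\
1&2.9232&$-0.550$&9&0.0745&8.58\\
2&2.8484&0.778&10&0.0389&9.55\\
3&0.9252&2.031&11&0.0189&10.50\\
4&0.4100&3.225&12&0.0026&11.43\\
5&0.7991&4.371&13&0.0054&12.33\\
6&0.3893&5.475&14&0.0053&13.21\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{shells} lists the terms of Eq.~(\ref{astar}). Their sum is
\begin{equation}
a_*=+9.28\,a_0,\qquad U=h\times96\,{\rm Hz}.
\end{equation}
The full tail matters here, since truncating $A$ at order $q^2$ would overestimate $a_*$ by more than 60\%. The table also gives $\langle y^2\rangle=\sum WA^2=58.7\,a_0^2$, so that
\begin{equation*}
\sigma^2\le\langle y^2\rangle\max p-a_*^2<1600\,a_0^2 .
\end{equation*}
The remaining constants satisfy $M<125\,a_0$ and $b<40.3\,a_0$ \cite{constants}.

With $\nu_b=15$ we find $t<2.23\,E_r<\Delta$ and $\nu_1>27$. Equation (\ref{B}) then becomes
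\begin{equation}
B\ge\frac U2\big[(15-\nu_0)^2-125\big].
\end{equation}
This is positive for all $\nu_0\le3$, and three atoms per site correspond to a mean density of $4\times10^{14}$\,cm$^{-3}$. At $\nu_0=1$ the barrier is at least $35U\approx k_B\times160$\,nK, whatever the size of the cloud.

These numbers can be set against the existing condensates. At $\nu_0=1$, a uniform cube of 300 sites per edge ($59\,\mu$m) holds at least $2.7\times10^7$ atoms. At $\nu_0=0.1$, a cube of 1000 sites per edge (0.2\,mm) holds at least $10^8$. The latter is four orders of magnitude above the observed collapse limit of $^{88}$Sr \cite{Mickelson10} and nine times the largest $^{84}$Sr BEC \cite{Stellmer13}. Without the lattice, a harmonic trap would need an oscillation period of about ten hours to hold even $1.1\times10^7$ atoms of $^{88}$Sr.

How closely the real gas follows Eq.~(\ref{F}) is a matter of estimates, which are not part of the proof. The margin of repulsion is $a_*/\langle p^2\rangle=0.98\,a_0$. The measured $a$ is uncertain by $0.27\,a_0$. The terms omitted from Eq.~(\ref{threshold}) are smaller than $vk^2$ by a factor of order $k^2\beta^2\approx0.07$, which amounts to about $0.3\,a_0$. The tunneling energy is $J=h\times183$\,Hz. The ratio $U/J\approx0.5$ is far below the Mott transition at 29 \cite{Capogrosso07}, so a mean-field description is appropriate. Genuine three-body forces enter $e(\nu)$ at order $\nu^3$. They would change the value of $B$ but not the low-density criterion. We have not calculated the rate of thermal activation or quantum tunneling across the barrier.

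An experiment would face three main difficulties. First, the lattice light is scattered at about $0.2$\,s$^{-1}$ per atom \cite{scattering}, which limits hold times to seconds. Second, three-body loss at a given mean density is enhanced by $\langle p^3\rangle\approx145$. This favors fillings near 0.1, where the loss equals that of a uniform condensate at $1.6\times10^{14}$\,cm$^{-3}$. Third, a large cloud needs a potential that is flat on the scale of $\mu$. Both the lattice envelope and gravity ($h\times420$\,Hz per site) must therefore be compensated. We have not modeled the cooling sequence, although sympathetic cooling by $^{87}$Sr is an established option \cite{Mickelson10}.

The lattice also offers some further prospects. Slow atoms in the lowest band have an effective mass $m^*=8.5\,m$ \cite{mass}. To first order in $U/J$, they collide with the scattering length $(m^*/m)a_*\approx+80\,a_0$, close to the $+123\,a_0$ that makes $^{84}$Sr easy to cool. At equal density and degeneracy, the elastic collision rate scales as the squared scattering length divided by the mass. It should thus be about 200 times that of free $^{88}$Sr, so evaporation without a second isotope deserves study. Since $a_*$ varies continuously with the lattice depth, it also passes through zero below $12E_r$. One could prepare a large repulsive condensate and then lower the lattice to this point. That would approach the noninteracting, magnetically insensitive source for precision measurements envisaged in Ref.~\cite{Stellmer09}.

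\begin{thebibliography}{99}

\bibitem{Stellmer09} S. Stellmer, M. K. Tey, B. Huang, R. Grimm, and F. Schreck, Phys. Rev. Lett. {\bf 103}, 200401 (2009).

\bibitem{Escobar09} Y. N. Martinez de Escobar {\it et al.}, Phys. Rev. Lett. {\bf 103}, 200402 (2009).

\bibitem{Stellmer13b} S. Stellmer, B. Pasquiou, R. Grimm, and F. Schreck, Phys. Rev. Lett. {\bf 110}, 263003 (2013).

\bibitem{Chen22} C.-C. Chen {\it et al.}, Nature {\bf 606}, 683 (2022).

\bibitem{Stellmer13} S. Stellmer, R. Grimm, and F. Schreck, Phys. Rev. A {\bf 87}, 013611 (2013).

\bibitem{Stein10} A. Stein, H. Kn\"ockel, and E. Tiemann, Eur. Phys. J. D {\bf 57}, 171 (2010).

\bibitem{Ruprecht95} P. A. Ruprecht, M. J. Holland, K. Burnett, and M. Edwards, Phys. Rev. A {\bf 51}, 4704 (1995).

\bibitem{Mickelson10} P. G. Mickelson {\it et al.}, Phys. Rev. A {\bf 81}, 051601(R) (2010).

\bibitem{Yan13} M. Yan {\it et al.}, Phys. Rev. Lett. {\bf 110}, 123201 (2013).

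\bibitem{Bronski01} J. C. Bronski {\it et al.}, Phys. Rev. E {\bf 64}, 056615 (2001).

\bibitem{Pu03} H. Pu {\it et al.}, Phys. Rev. A {\bf 67}, 043605 (2003).

\bibitem{Zinner09} N. T. Zinner and M. Th{\o}gersen, Phys. Rev. A {\bf 80}, 023607 (2009).

\bibitem{Wamba14} E. Wamba {\it et al.}, arXiv:1404.5411.

\bibitem{Paul16} S. Paul, P. R. Johnson, and E. Tiesinga, Phys. Rev. A {\bf 93}, 043616 (2016), arXiv:1604.01289.

\bibitem{Gao98} B. Gao, Phys. Rev. A {\bf 58}, 4222 (1998); V. V. Flambaum, G. F. Gribakin, and C. Harabati, Phys. Rev. A {\bf 59}, 1998 (1999). In terms of the effective range, $v=a^2r_e/2$.

\bibitem{Escobar08} The strong energy dependence of $^{88}$Sr collisions was pointed out by Y. N. Martinez de Escobar {\it et al.}, Phys. Rev. A {\bf 78}, 062708 (2008).

\bibitem{Collin07} A. Collin, P. Massignan, and C. J. Pethick, Phys. Rev. A {\bf 75}, 013615 (2007).

\bibitem{existence} All minima used here exist. In a finite cell or box, $A$ is negative for only finitely many modes, so the interaction energy is bounded below at bounded atom number. Minimizing sequences are then bounded in $H^1$, and subsequences converge in $L^4$. The interaction energy is continuous in $L^4$ because $A$ is bounded. The kinetic energy is lower semicontinuous, and the constraints survive the limit.

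\bibitem{methods} The tools in this step and the next are borrowed. For Neumann cells in Bose gases, see E. H. Lieb and J. Yngvason, Phys. Rev. Lett. {\bf 80}, 2504 (1998). For reflection arguments with long-range kernels, see J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. {\bf 62}, 1 (1978). For comparison by pointwise minima and maxima, see J. Moser, Ann. Inst. H. Poincar\'e C {\bf 3}, 229 (1986).

\bibitem{Takamoto09} M. Takamoto {\it et al.}, Phys. Rev. Lett. {\bf 102}, 063002 (2009).

\bibitem{mathieu} The Mathieu parameter is 3. The characteristic values of ${\rm ce}_0$, ${\rm ce}_1$, and ${\rm ce}_2$ are $-2.83439$, $2.51904$, and $6.04520$, and their differences from the first give $\Delta/E_r$ and $\Delta_e/E_r$. The value $-2.78538$ for ${\rm se}_1$ fixes the band width $4J$. The one-dimensional ground state $\sum_l\gamma_le^{2ilk_Lx}$ obeys $(4l^2+2.83439)\gamma_l=3(\gamma_{l-1}+\gamma_{l+1})$. Thus $\gamma_l=1$, $0.47240$, $0.07619$, $0.00591$, $0.00027$ for $|l|=0,\dots,4$. Its normalized square $p_1$ has the Fourier coefficients $1$, $0.69800$, $0.26142$, $0.05764$, $0.00818$, $0.00080$. Each $p_{\bf G}$ is a product of three of these.

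\bibitem{constants} All $p_{\bf G}$ are positive and sum to $p(0)=\max p$. Concavity of $A$ in $q^2$ gives $y(0)\le p(0)A(\bar q)=116.2\,a_0$, where $\bar q^2=-\nabla^2p(0)/p(0)=4mE_0/\hbar^2=18.99\,k_L^2$. Only the first two shells of Table~\ref{shells} are negative. Hence $M\le\sum|A|p_{\bf G}\le[116.2+2(2+6\times0.550\times0.698)]\,a_0<125\,a_0$. The sum $b$ runs over $|{\bf j}|^2=1,\dots,5$, with multiplicities 6, 12, 8, 6, 24 and $-A/a_0=1.618$, $1.253$, $0.897$, $0.550$, $0.209$. At $|{\bf j}|^2=6$, $A$ is already positive.

\bibitem{Capogrosso07} B. Capogrosso-Sansone, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. B {\bf 75}, 134302 (2007).

\bibitem{scattering} We use the two-level rate $(\langle pV\rangle/\hbar)\,\Gamma\,(\omega/\omega_0)^3[(\omega-\omega_0)^{-1}-(\omega+\omega_0)^{-1}]$ for the 461-nm line, with $\Gamma=2\pi\times30.5$\,MHz and $\langle pV\rangle=5.4\,E_r$. See R. Grimm, M. Weidem\"uller, and Yu. B. Ovchinnikov, Adv. At. Mol. Opt. Phys. {\bf 42}, 95 (2000). Light-assisted collisions are not included.

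\bibitem{mass} For a separable lattice, $m^*/m=\langle1/p_1\rangle$. For effective masses and couplings in lattices, see M. Kr\"amer, C. Menotti, L. Pitaevskii, and S. Stringari, Eur. Phys. J. D {\bf 27}, 247 (2003), and P. O. Fedichev, M. J. Bijlsma, and P. Zoller, Phys. Rev. Lett. {\bf 92}, 080401 (2004).

\end{thebibliography}

\end{document}
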